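\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\def\F{\mathcal{F}}
\def\X{\mathfrak{X}}
\def\V{\mathcal{V}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\al{\alpha}
\def\la{\lambda}
\def\Ga{\Gamma}

\title{Veronese webs and division of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A Veronese web on a manifold $M^{n+1}$ is a one-parameter family of foliations, locally given by a 1-form $\al_0+\la\al_1+\dots+\la^n\al_n$ whose coefficients make up a coframe. Gelfand and Zakharevich \cite{GZ} introduced these webs as invariants of bi-Hamiltonian structures. In dimension 3 they are described by the dispersionless Hirota equation \cite{Z,DK}. Kruglikov and Panasyuk \cite{KP} attached a similar equation to every Nijenhuis operator of one of the following types:
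\begin{itemize}
\item[(A)] three distinct real eigenvalues;
\item[(B)] Jordan blocks of sizes 2 and 1 with distinct eigenvalues;
\item[(C)] one Jordan block of size 3;
\item[(D)] two conjugate nonreal eigenvalues and a real one.
\end{itemize}
The link between these equations and the webs is their realization theorem \cite[Theorem 9.5, Remark 9.6]{KP}: \emph{near any point of a 3-manifold, a partial Nijenhuis operator of generic type extends to a Nijenhuis operator of any of the four types, and each eigenvalue can be chosen to be a constant or a coordinate function.} For type D they assume analyticity.

Two approaches to realization are known to us. In \cite{KP} the extension is sought as a companion matrix. The structure equations of an adapted frame turn its Nijenhuis tensor into six quasilinear PDEs, which are then checked on the symmetric functions of three so-called self-propelled functions. Kry\'nski \cite{K} works with the equations rather than the operators. He obtains type A by intersecting twistor curves with three transversals. He reaches types B and C by merging the transversals, each time recomputing the equation in new coordinates and passing to a limit, and treats type D separately. The survey \cite{P} returns to the theorem and conjectures it in all dimensions.

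We give a proof in which the Nijenhuis tensor is found from a single bracket, for all types and all dimensions at once. The web identifies vector fields with polynomials in $\la$ of degree at most $n$, and the partial operator with multiplication by $\la$. An extension is multiplication by $\la$ modulo a monic polynomial $p$. Its Nijenhuis tensor turns out to be, up to sign, the remainder modulo $p$ of the derivative of $p$ along the web. So every $p$ with constant coefficients gives a Nijenhuis operator, which already yields the four types without integrating anything. For variable eigenvalues the Leibniz rule reduces the question to one linear factor of $p$, and repeated factors, that is, Jordan blocks, need no extra argument. No structure equations, limits or classification results are used.

The proof occupies Sections \ref{sPoly} and \ref{sReal}. Section \ref{sCoord} is a complement: it puts the extension in the coordinate forms of \cite[Theorem 4.1]{KP}, with arbitrarily prescribed functional parameters.

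Several ingredients are borrowed. The companion matrix, the self-propelled functions and their construction by an implicit equation come from \cite{KP}. Relation \eqref{Jp} below is a form of Turiel's description of Veronese curves \cite[Proposition 1.2]{T1}. Partial Nijenhuis operators are characterized through polynomial Lie algebras in \cite[Section 3]{P}, and the trick of multiplying polynomials that divide their own derivatives goes back to Darboux. The coordinates of Section \ref{sCoord} are those that appear as limits in \cite{K}. Our contribution is the remainder formula of Proposition \ref{key}, together with the direct computation of the operator in these coordinates.

\section{Partial Nijenhuis operators and polynomials}\label{sPoly}

All objects are smooth unless stated otherwise, $n\ge1$, and neighborhoods are shrunk when needed. For a $(1,1)$-tensor $J$ we write
$$
[X,Y]_J=[JX,Y]+[X,JY]-J[X,Y],\qquad N_J(X,Y)=[JX,JY]-J[X,Y]_J,
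$$
and call $J$ a \emph{Nijenhuis operator} if the tensor $N_J$ vanishes.

\begin{defi}[\cite{KP}]
Let $\F$ be a foliation on $M^{n+1}$ and $\bar J:T\F\to TM$ a bundle map. The pair $(\F,\bar J)$ is a \emph{partial Nijenhuis operator} (PNO) if $[X,Y]_{\bar J}\in\Ga(T\F)$ and $N_{\bar J}(X,Y)=0$ for all $X,Y\in\Ga(T\F)$. It is \emph{of generic type} if every point has a neighborhood $U$ with a frame $X_0,\dots,X_n$ such that
$$
T\F=\langle X_0,\dots,X_{n-1}\rangle,\qquad \bar JX_k=X_{k+1}\quad(0\le k<n).
$$
\end{defi}

This is the Kronecker frame of \cite[Section 2]{KP}, listed in reverse order. The field $X_0$ spans the line of vectors $v$ with $v,\bar Jv,\dots,\bar J^{n-1}v\in T\F$. Hence the frame is unique up to a common factor, and it can be chosen analytic if the PNO is analytic.

Let $R=C^\infty(U)[\la]$, and let $\X[\la]$ be the $R$-module of vector fields on $U$ that depend polynomially on $\la$. In brackets and derivatives $\la$ is treated as a constant. Put $J_\la=J-\la$. Expanding in powers of $\la$ gives the standard identity
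\begin{equation}\label{shift}
N_J(X,Y)=[J_\la X,J_\la Y]-J_\la\bigl([X,Y]_J-\la[X,Y]\bigr),
\end{equation}
which also holds for a PNO $\bar J$ when $X,Y\in\Ga(T\F)$.

Fix a PNO of generic type, let $\al_0,\dots,\al_n$ be the coframe dual to $X_0,\dots,X_n$, and put
$$
\al^\la=\al_0+\la\al_1+\dots+\la^n\al_n,\qquad V_k=\bar J_\la X_k=X_{k+1}-\la X_k\quad(0\le k<n).
$$
We regard $\al^\la$ as the $R$-linear map $\X[\la]\to R$ that sends $X_k$ to $\la^k$.

\begin{lemm}\label{invol}
The kernel $D$ of $\al^\la$ is generated by $V_0,\dots,V_{n-1}$, and $[D,D]\subset D$.
\end{lemm}

\begin{proof}
The fields $X_0,V_0,\dots,V_{n-1}$ form a basis of $\X[\la]$ with $\al^\la(X_0)=1$ and $\al^\la(V_k)=0$. This proves the first claim. As $N_{\bar J}=0$, identity \eqref{shift} gives $[V_i,V_j]\in D$, and the second claim follows by the Leibniz rule.
\end{proof}

The map $\al^\la$ identifies the ordinary vector fields, those independent of $\la$, with the polynomials in $R$ of degree at most $n$. This allows the following construction.

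\begin{defi}
Let $p\in R$ be monic of degree $n+1$. The operator $J_p:TU\to TU$ is \emph{multiplication by $\la$ modulo $p$}. In other words, $\al^\la(J_pX)=\la\,\al^\la(X)-p\,\al_n(X)$, or
\begin{equation}\label{Jp}
\al^\la\circ(J_p-\la)=-p\,\al_n .
\end{equation}
\end{defi}

Since $J_pX_k=X_{k+1}$ for $k<n$, the operator $J_p$ extends $\bar J$. At each point it is multiplication by $\la$ in $\R[\la]/(p)$. So its minimal polynomial is $p$, and each root of multiplicity $m$ gives exactly one Jordan block, of size $m$. Rescaling the frame does not change $J_p$.

\section{Realization theorem}\label{sReal}

Everything rests on the following formula.

\begin{prop}\label{key}
Let $J=J_p$ and $k<n$. Then $\al^\la(N_J(X_k,X_n))$ is the remainder of $-V_k(p)$ on division by $p$. Consequently, $J_p$ is a Nijenhuis operator if and only if $p$ divides $V_k(p)$ for all $k<n$.
\end{prop}

\begin{proof}
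We have $J_\la X_k=V_k$ and, by \eqref{Jp}, $J_\la X_n=W-pX_0$ with $W\in D$. Apply $\al^\la$ to \eqref{shift}. The last term becomes a multiple of $p$ by \eqref{Jp}, and $\al^\la([V_k,W])=0$ by Lemma \ref{invol}. Therefore, modulo $p$,
$$
\al^\la\bigl(N_J(X_k,X_n)\bigr)\equiv-\al^\la\bigl([V_k,pX_0]\bigr)=-V_k(p)-p\,\al^\la\bigl([V_k,X_0]\bigr)\equiv-V_k(p).
$$
The field $N_J(X_k,X_n)$ is independent of $\la$, so the left side has degree at most $n$ and is the remainder. Finally, $N_J(X_i,X_j)=N_{\bar J}(X_i,X_j)=0$ for $i,j<n$.
\end{proof}

For constant eigenvalues nothing more is needed. For variable ones we need a supply of suitable roots.

\begin{defi}[\cite{KP}]
A real or complex valued function $\phi$ is \emph{self-propelled} if $d\phi$ is a multiple of $\al^\phi$, that is, if $X_{k+1}\phi=\phi X_k\phi$ for $k<n$. Equivalently,
\begin{equation}\label{linear}
V_k(\la-\phi)=(X_k\phi)\,(\la-\phi)\qquad(0\le k<n).
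\end{equation}
\end{defi}

\begin{lemm}\label{roots}
Let $o\in U$. Let $\ell$ be the germ at $0$ of a smooth real function or, if the PNO is analytic, of a holomorphic function. Then near $o$ there is a function $y$, real or complex respectively, such that $y(o)=0$ and $dy$ is a nowhere vanishing multiple of $\al^{\ell(y)}$. In particular, $\phi=\ell(y)$ is self-propelled.
\end{lemm}

\begin{proof}
By Lemma \ref{invol}, the fields $V_k$ span an involutive distribution on $U\times\R$ with annihilator $\langle d\la,\al^\la\rangle$. Near $(o,\ell(0))$ the Frobenius theorem gives a first integral $F(x,\la)$ with $d_xF\ne0$. In the holomorphic case we apply the holomorphic Frobenius theorem to the complexification, and restrict $F$ to real $x$. After subtracting $F(o,\la)$ we have
\begin{equation}\label{F}
d_xF=h\,\al^\la,\quad h\ne0,\qquad F(o,\la)=0.
\end{equation}
By the implicit function theorem, the equation $y=F(x,\ell(y))$ defines a function $y(x)$ with $y(o)=0$. Differentiating it gives $(1-F_\la\ell')\,dy=h\,\al^{\ell(y)}$, and $F_\la=0$ at $o$.
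\end{proof}

By \emph{spectral data} we mean a finite list of pairs $(\ell_i,m_i)$. Here $m_i$ is a positive integer, and $\ell_i$ is the germ at $0$ either of a smooth real function or of a holomorphic function with $\ell_i(0)\notin\R$. We require that the numbers $\ell_i(0)$ and the conjugates of the nonreal ones be pairwise distinct, and that $\sum m_i=n+1$ when the holomorphic entries are counted twice.

\begin{theo}\label{main}
Let $(\F,\bar J)$ be a PNO of generic type on $M^{n+1}$.
\begin{enumerate}
\item For every monic $p\in\R[\la]$ of degree $n+1$ there is a Nijenhuis operator $J$ on $M$ with $J|_{T\F}=\bar J$ and minimal polynomial $p$.
\item Let $o\in M$ and let $(\ell_i,m_i)$ be spectral data. If there are holomorphic entries, assume that the PNO is analytic. Then near $o$ there are a Nijenhuis operator $J$ with $J|_{T\F}=\bar J$ and functions $y_i$ vanishing at $o$ with the following properties. The real $y_i$, together with the real and imaginary parts of the complex ones, have independent differentials. The operator $J$ has a single Jordan block, of size $m_i$, for the eigenvalue $\ell_i(y_i)$, and likewise for its conjugate.
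\end{enumerate}
In particular, for $n=2$ the operator $\bar J$ extends locally to a Nijenhuis operator of any type A, B, C or D. Each eigenvalue may be chosen to be a constant or a coordinate function, provided in type D that the PNO is analytic.
\end{theo}

\begin{proof}
1. Here $V_k(p)=0$, so $J_p$ is Nijenhuis by Proposition \ref{key}. It does not depend on the frame and is therefore defined on all of $M$.

2. Take $y_i$ and $\phi_i=\ell_i(y_i)$ from Lemma \ref{roots}. Let $\psi_0,\dots,\psi_n$ list the functions $\phi_i$ and the conjugates of the nonreal ones, each repeated $m_i$ times. All of them are self-propelled, and $p=\prod_j(\la-\psi_j)$ has real coefficients. By \eqref{linear} and the Leibniz rule,
$$
V_k(p)=X_k(\psi_0+\dots+\psi_n)\cdot p .
$$
So $J=J_p$ is Nijenhuis, and it has the required Jordan blocks. At $o$ the forms $dy_i$ and the conjugates of the complex ones are nonzero multiples of $\al^c$ for at most $n+1$ distinct numbers $c$. They are independent by Vandermonde's determinant.

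For $n=2$, the types A, B, C correspond to real roots of multiplicities $(1,1,1)$, $(2,1)$, $(3)$, and type D to a conjugate pair and a real root. The choices $\ell_i(y)=c_i$ and $\ell_i(y)=c_i+y$ make the eigenvalue a constant or a coordinate.
\end{proof}

This completes the proof of the realization theorem, including all the subtypes $A_i$, $B_j$, $C_k$, $D_l$ of \cite[Remark 9.6]{KP}.

\begin{rema}
Every extension $J$ of $\bar J$ equals $J_p$ for $p=\la^{n+1}-\al^\la(JX_n)$, so Proposition \ref{key} describes all Nijenhuis extensions. For $n=2$ the coefficients of the two remainders give the six PDEs of \cite{KP}.

The normal forms of cyclic Nijenhuis operators at regular points \cite{T2,GM} are labelled by the sizes of the Jordan blocks and by the eigenvalues, each of which is a constant or a coordinate. Theorem \ref{main} realizes all such data, so for these normal forms it confirms the conjecture of \cite{P}. We make no claim about singular points.
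\end{rema}

\begin{rema}\label{smooth}
Part 1 needs no analyticity. The assumption can be dropped from part 2 as well, at the price of Nirenberg's complex Frobenius theorem \cite{N} (see also \cite{S}). It states that if a smooth involutive subbundle $\V\subset\C TQ$ satisfies $\V+\overline{\V}=\C TQ$, then $Q$ has local coordinates $(t,z)\in\R^a\times\C^b$ in which $\V$ is spanned by the fields $\partial_{t_i}$ and $\partial_{\bar z_j}$.

Take $Q=U\times(\C\setminus\R)$ and $\V=\langle V_0,\dots,V_{n-1},\partial_{\bar\la}\rangle$. This bundle is involutive by Lemma \ref{invol}, and $\V+\overline{\V}=\C TQ$ because $\al^\la$ and $\al^{\bar\la}$ are independent. The forms $dz_j$ span its annihilator $\langle d\la,\al^\la\rangle$. So one of the $z_j$ gives a function $F$ as in \eqref{F}, smooth in $(x,\la)$ and holomorphic in $\la$. No other property of $F$ is used in Lemma \ref{roots} or below.
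\end{rema}

\section{Normal coordinates}\label{sCoord}

In \cite{KP} a classification theorem assigns a coordinate form to each of the four types. For our extensions the coordinates can be written down directly. Following Kry\'nski \cite{K}, we use the derivatives of $F$ in $\la$ at the eigenvalues.

\begin{prop}\label{coord}
Let $J$ be the operator built in Theorem \ref{main}(2), and let $F_i$ be the function \eqref{F} used to construct $y_i$. Then the functions
$$
u_{ik}(x)=\frac1{k!}\,(\partial_\la^kF_i)(x,\phi_i(x)),\qquad 0\le k<m_i,
$$
with the complex ones split into real and imaginary parts, are coordinates centered at $o$. For each $i$, dropping this index and putting $K=J-\ell(u_0)$, we have
\begin{equation}\label{block}
du_0\circ K=0,\qquad du_k\circ K=du_{k-1}-k\,\ell'(u_0)\,u_k\,du_0\quad(0<k<m).
\end{equation}
\end{prop}

\begin{proof}
Define $u_k$ by the same formula for all $k\ge0$, and note that $u_0=y$. Let $\beta_k$ be the $k$-th Taylor coefficient of $d_xF$ at $\la=\phi$. The chain rule gives
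\begin{equation}\label{chain}
du_k=\beta_k+(k+1)\,u_{k+1}\,d\phi .
\end{equation}
By \eqref{Jp} and \eqref{F}, the form $d_xF\circ(K-(\la-\phi))=-hp\,\al_n$ vanishes to order $m$ at $\la=\phi$. Hence $\beta_0\circ K=0$ and $\beta_k\circ K=\beta_{k-1}$ for $0<k<m$. The forms $du_0$ and $d\phi=\ell'(u_0)\,du_0$ are multiples of $\beta_0$, so they vanish on the image of $K$. Now \eqref{chain} gives $du_k\circ K=\beta_{k-1}=du_{k-1}-k\,u_k\,d\phi$, which is \eqref{block}.

At $o$ all the $u_k$ vanish, so $du_k=\beta_k$ there. Suppose that $v\in T_oM$ is annihilated by all the $du_{ik}$ with $k<m_i$. By \eqref{F}, the real polynomial $\al^\la(v)$ then vanishes to order $m_i$ at $\ell_i(0)$ and at its conjugate. It has $n+1$ roots, counted with multiplicity, and degree at most $n$. Thus $v=0$.
\end{proof}

\begin{coro}
Let $n=2$. Prescribe any of the matrices
\begin{align*}
&\mathrm{(A)}\ \begin{bmatrix}\ell_1(x_1)&0&0\\0&\ell_2(x_2)&0\\0&0&\ell_3(x_3)\end{bmatrix},&
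&\mathrm{(B)}\ \begin{bmatrix}\ell_2(x_2)&1&0\\0&\ell_2(x_2)&0\\0&0&\ell_3(x_3)\end{bmatrix},\\
&\mathrm{(C)}\ \begin{bmatrix}\ell_3(x_3)&e^{\ell_3'(x_3)x_2}&0\\0&\ell_3(x_3)&1\\0&0&\ell_3(x_3)\end{bmatrix},&
&\mathrm{(D)}\ \begin{bmatrix}a&-b&0\\b&a&0\\0&0&\ell_3(x_3)\end{bmatrix},
\end{align*}
where the $\ell_i$ are smooth real germs with distinct values at $0$, and $a+ib$ is holomorphic in $x_1+ix_2$ with $b(0)\ne0$. Then $\bar J$ has a Nijenhuis extension with this matrix in some coordinates centered at $o$.
\end{coro}

\begin{proof}
Apply Proposition \ref{coord} to the corresponding spectral data, using Remark \ref{smooth} in case (D) if the PNO is not analytic. For $m=1$, formula \eqref{block} reads $du_0\circ J=\ell(u_0)\,du_0$. This gives (A), the last block of (B), and, with $u_0=x_1+ix_2$ for the complex entry, (D).

For the larger blocks put $g(s,t)=\int_0^se^{-\ell'(t)\sigma}d\sigma$, so that $g_s=e^{-\ell's}=1-\ell'g$. Define $q(s,t)$ by $q_s=g_t/g_s^2$ and $q(0,t)=0$. Introduce new coordinates $t$, $s$ and, if $m=3$, also $r$ by the triangular substitution
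$$
u_0=t,\qquad u_1=g,\qquad u_2=g_s^2\,(r+q).
$$
Then $dt\circ K=0$. For $k=1$, formula \eqref{block} becomes $g_s\,ds\circ K=g_s\,dt$, so $ds\circ K=dt$. This gives (B) with $(x_1,x_2)=(s,t)$. For $k=2$ it becomes
$$
g_s^2\,dr\circ K+g_t\,dt-2\ell'u_2\,dt=g_s\,ds+g_t\,dt-2\ell'u_2\,dt,
$$
so $dr\circ K=e^{\ell's}ds$. This gives (C) with $(x_1,x_2,x_3)=(r,s,t)$.
\end{proof}

\section{Example}

Take the frame $X_k=\sum_{i=1}^3x_i^k\,\partial_{x_i}$, $k=0,1,2$, of \cite[Section 10]{KP}, on the part of $\R^3$ where the $x_i$ are distinct. It satisfies $[X_0,X_1]=X_0$, $[X_0,X_2]=2X_1$, $[X_1,X_2]=X_2$ and defines a PNO of generic type. The polynomials $\la^3-\la$, $\la^3-\la^2$, $\la^3$ and $\la^3+\la$ give Nijenhuis extensions of types A, B, C and D, determined respectively by
$$
JX_2=X_1,\qquad JX_2=X_2,\qquad JX_2=0,\qquad JX_2=-X_1.
$$
Moreover, $V_k(\la-x_i)=x_i^k(\la-x_i)$, so the factors $\la-x_i$ can be multiplied freely. The polynomials $(\la-x_1)(\la-x_2)(\la-x_3)$, $(\la-x_2)^2(\la-x_3)$, $(\la-x_3)^3$ and $(\la^2+1)(\la-x_3)$ thus give extensions of the same four types with nonconstant spectrum.

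\end{document}
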